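# Endpoint estimates for Radon transforms along degenerate hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a weak type $L\log\log L$ inequality for maximal functions and singular integrals along real analytic hypersurfaces, with no curvature assumption. For $C^\infty$ hypersurfaces of finite type the inequality is false, and $L\log L$ is optimal. For the lacunary dilates of a nonflat analytic hypersurface, it holds for every dilation group if and only if the hypersurface is not a cylinder.

## 1. Introduction

We study maximal functions and singular integrals whose kernels are carried by a hypersurface, for functions close to $L^1$. Under a finite type condition these operators are bounded on $L^p$, $1<p<\infty$ ([19], [8], [4]). A variant of the Calderón–Zygmund argument gives a weak type estimate on $L\log L$ (cf. [5]).

For the parabola, Christ [3] proved an $(H^1,L^{1,\infty})$ estimate, and Seeger and Tao [14] reached $L^{1,2}$ from product $H^1$. Seeger, Tao and Wright [15] then proved the inequality
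$$\big|\{|Tf|>\alpha\}\big|\lesssim\int\frac{|f|}{\alpha}\log\log\Big(e^2+\frac{|f|}{\alpha}\Big)\,dx \tag{1.1}$$
for operators built from the dyadic dilates of a hypersurface whose Gaussian curvature does not vanish to infinite order. For the sphere with isotropic dilations there is a further improvement [6]. Fourier decay alone gives neither weak type $(1,1)$ nor the $H^1$ estimate, as recent fractal examples show [2]. Related problems are surveyed in [16].

We show that the curvature hypothesis in (1.1) can be removed for analytic hypersurfaces, and that finite type is not a substitute for it in general.

Here is the idea. For a function of height $e^N$, only $O(N)$ scales matter on each Calderón–Zygmund cube. Estimating each of them in $L^1$ gives $L\log L$. To obtain (1.1) we must reduce their number to $O(\log N)$. We show that an average can oscillate appreciably only where many translates of the surface cluster near a single one. By analyticity the much smaller pieces of these translates lie in the same thin neighborhood, and they fill only a small part of it. They can therefore be discarded. The last step fails for a cylinder whose rulings change direction from scale to scale, and one lattice can then be adapted to all $N$ scales.

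The paper is organized as follows. After some preliminaries in §2, we prove a bound for tangencies between graphs in §3. In §4 it is used to estimate the correlations of a function with a family of graphs. The positive results are proved in §5 and §6, and the counterexamples are constructed in §7.

### Hypersurfaces through the origin

Let $n=d-1$, and let $\varphi$ be smooth near $0\in\mathbb R^n$ with $\varphi(0)=0$. Put
$$\mathcal A_Rf(x)=R^{-n}\int_{|t|<R}f(x'-t,x_d-\varphi(t))\,dt,\qquad Mf=\sup_{0<R<R_0}\mathcal A_R|f|,$$
$$Tf(x)=\mathrm{p.v.}\int f(x'-t,x_d-\varphi(t))K(t)\,dt .$$
Here $K$ is supported in $|t|<R_0$, satisfies $|\partial^\alpha K(t)|\lesssim_\alpha|t|^{-n-|\alpha|}$, and has mean zero on spheres centered at $0$. Singular integrals are understood to act on bounded functions with compact support.

**Theorem 1.1.** *If $\varphi$ is real analytic and $R_0$ is small, then $M$ and $T$ satisfy* (1.1).

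In particular, differentiation along an analytic hypersurface holds almost everywhere for functions locally in $L\log\log L$.

In the negative results, $\Phi\ge0$ is any increasing function with $\Phi(0)=0$ and $\Phi(t)=o(t\log t)$ as $t\to\infty$.

**Theorem 1.2.** *Let $d\ge3$. For each $\Phi$ there is $\psi\in C^\infty(\mathbb R^n)$, vanishing to infinite order at $0$, with the following property for $\varphi=t_1^2+\dots+t_{d-2}^2+\psi$. There is a nonnegative $f\in L^1$ with $\int\Phi(f)<\infty$ such that $\limsup_{R\to0}\mathcal A_Rf=\infty$ almost everywhere in the unit ball.*

These surfaces have $d-2$ nonvanishing principal curvatures, and $M$ is of weak type $L\log L$ (Remark 6.3). Thus no Orlicz class with $\Phi=o(t\log t)$ serves for all the maximal Radon transforms of [4].

### Lacunary dilates of a hypersurface

Let $\Sigma$ be a connected real analytic hypersurface not contained in a hyperplane, and let $\mu$ be a smooth compactly supported density on $\Sigma$. Let $\delta_k=2^{kP}$, where the eigenvalues of $P$ have positive real parts. Write $\mu_k$ for the image of $\mu$ under $\delta_k$, and set
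$$\mathcal Mf=\sup_{k\in\mathbb Z}|\mu_k*f|,\qquad \mathcal Tf=\sum_{k\in\mathbb Z}\mu_k*f .$$
For $\mathcal T$ we assume $\int d\mu=0$. Let $V=\bigcap_{x\in\Sigma}T_x\Sigma$. We call $\Sigma$ a *cylinder* if $V\ne\{0\}$.

**Theorem 1.3.** *If $\delta_1V=V$, then $\mathcal M$ and $\mathcal T$ satisfy* (1.1).

**Theorem 1.4.** *Let $\Sigma$ be a cylinder and $\mu\ge0$, $\mu\neq0$. There is a dilation group with the following property. For each $\Phi$ there is a nonnegative $f\in L^1$ with $\int\Phi(f)<\infty$ such that $\limsup_{k\to-\infty}\mu_k*f=\infty$ almost everywhere in the unit ball.*

Again the weak type $L\log L$ inequality holds, so it is the exact endpoint here. An example is the surface $x_3=x_1^2+x_2$ with the dilations $(tx_1,tx_2,t^2x_3)$.

**Corollary 1.5.** *Let $\mu\ge0$, $\mu\ne0$. Then $\mathcal M$ satisfies* (1.1) *for every dilation group if and only if $\Sigma$ is not a cylinder.*

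*Remarks 1.6.* (i) Theorem 1.3 contains the analytic case of [15]. It also covers cones and tangent developables that are not cylinders, and every $\Sigma$ when the dilations are isotropic.

(ii) We do not decide whether the double logarithm in (1.1) is needed, and we do not treat higher codimension.

(iii) The dichotomy between small supports and $L^2$ bounds comes from [3], [14], [15]; see also [11]. Tangency bounds for circles are due to Wolff [20], with related results in [21], [13], [9]. We need a power gain just where Wolff's bound gives none. The proof in §3 combines local entropy averages [12] with the freezing of directions used in [10].

## 2. Preliminaries

**Notation.** We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. The positive constants $c,C$ may change from line to line. A dyadic number is an integer power of $2$.

### 2A. Tame families

Fix integers $N_0>r\ge2$. The *jet* of a function $g$ on $\mathbb R^n$ is $(\partial^\alpha g(0))_{|\alpha|\le r}\in\mathbb R^{d_*}$, and $\|g\|$ is its $\ell^\infty$ norm. A family of real smooth functions is *tame* if each difference $\Delta$ of two members satisfies
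$$|\partial^\alpha\Delta(x)|\lesssim\|\Delta\|\quad(x\in\mathbb R^n,\ |\alpha|\le N_0),\qquad \max_{|\alpha|\le r}|\partial^\alpha\Delta(x)|\gtrsim\|\Delta\|\quad(|x|\le3). \tag{2.1}$$
Multiplying the family by a constant does not change the constants in (2.1). Distances in a tame family refer to $\|\cdot\|$.

In §4 we choose a small $\gamma=\gamma(r,n)$ and then $N_0=N_0(r,n)$. Implicit constants and $O(1)$ terms may depend on the constants in (2.1). Constants written $C_r$ depend only on $r$.

### 2B. Entropy

We write $H$ for Shannon entropy and $\mathfrak h$ for differential entropy. If $X$ determines $Y$ up to $O(1)$ choices, then $H(Y|X)=O(1)$. For dyadic $\eta$, let $X_\eta$ be the dyadic cube of side $\eta$ containing $X$.

**Lemma 2.1.** *Let $1\le l\le r$, $|A|\approx1$, and $\Gamma(z)=A\big((-z)^{l-i}/(l-i)!\big)_{0\le i<l}$. Let $p,q\in\mathbb R^l$ and $z\in[0,1)$ be bounded random variables with $q=p+\Gamma(z)+O(\eta)$. Put*
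$$a=\log\tfrac1\eta-H(z_\eta|p_\eta),\qquad a'=\log\tfrac1\eta-H(z_\eta|q_\eta).$$
*Then $H(p_\eta,z_\eta)\ge(l+1)\log\frac1\eta-C_r(a+a')-O(1)$.*

*Proof.* Replace $(p,z)$ by a uniform point of its $\eta$-cube, and $q$ by $p+\Gamma(z)$. This changes the entropies by $O(1)$. With $\mathfrak h_0=\mathfrak h(p,z)$ we now have
$$\mathfrak h_0=H(p_\eta,z_\eta)-(l+1)\log\tfrac1\eta,\qquad \mathfrak h(p)=\mathfrak h_0+a,\qquad \mathfrak h(q)\le\mathfrak h_0+a'+O(1).$$
A smooth measure on $\Gamma$ has Fourier decay of order $1/l$. Interpolating the $L^2$ and $L^1\to L^\infty$ bounds for its dyadic frequency pieces gives an exponent $s=s(l)<2$ such that
$$\int_0^1\!\!\int F(p)G(p+\Gamma(z))\,dp\,dz\lesssim\|F\|_s\|G\|_s .$$
Take for $F^s$ and $G^s$ the densities of $p$ and $q$. Jensen's inequality gives, as in [1], $\mathfrak h_0\le(\mathfrak h(p)+\mathfrak h(q))/s+O(1)$. Hence $\mathfrak h_0\ge-(a+a')/(2-s)-O(1)$. ∎

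### 2C. $L^2$ estimates

We recall two facts from [8]. Suppose that
$$|\widehat{\sigma_k}(\xi)|\lesssim\min\{|\delta_k^*\xi|,|\delta_k^*\xi|^{-c}\}. \tag{2.2}$$
Then $Sf=\sum_k\sigma_k*f$ and $\sup_j|\sum_{k>j}\sigma_k*f|$ are bounded on $L^2$. For the second operator, subtract the average of $Sf$ against a Schwartz bump at scale $j$. The remaining multipliers are square summable in $j$.

Second, let $\sigma_k$ be the image under $\delta_k$ of a measure whose mass, first moment and polynomial Fourier decay are bounded uniformly in $k$. Then $\sup_k|\sigma_k*f|$ is bounded on $L^2$, since (2.2) holds after subtracting a dilated bump.

## 3. A tangency estimate

For $t\ge2$ put $\ell=t^{-1/2}$ and $\kappa=t^\gamma$, where $\gamma\le1/100$. Give $\mathbb R^n\times\mathbb R\times\mathbb R^n$ the measure $dm=\ell^n\,dx\,du\,dv$, and let
$$T_g=\{(x,u,v):|x|\le2,\ |u-g(x)|\le\kappa,\ |v-\nabla g(x)|\le\kappa/\ell\}.$$
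Thus $m(T_g)\approx\kappa^{n+1}$.

**Proposition 3.1.** *There is $c_0\in(0,1)$, depending only on $r$, with the following property. Let $\mathcal F$ be a tame family of diameter at most $t$, with $\#\mathcal F\lesssim t^{5/4}$. Let $S$ be the union of the sets $T_w\cap T_b$ over all $w,b\in\mathcal F$ with $\|w-b\|\ge t^{1-\gamma}$. Then*
$$m(S)\lesssim t^{-c_0}\kappa^{n+1}\#\mathcal F .$$

We first treat tangencies of one fixed order, in one variable.

**Lemma 3.2.** *Let $1\le l\le r$ and let $\sigma\le1$ be dyadic. Let $(w,b,\xi)$ be random, where $\xi\in[0,1)$ and $w,b$ take finitely many values in a bounded subset of $C^{l+1}[0,1]$. Assume*
$$|(w-b)^{(i)}(\xi)|\lesssim\sigma^{l-i}\quad(i<l),\qquad |(w-b)^{(l)}(\xi)|\approx1 .$$
*For dyadic $s$, let $I_s$ be the dyadic interval of length $s$ containing $\xi$, with left endpoint $\xi^s$. Put*
$$Y_s=\big(I_s,(\lfloor s^{i-l}w^{(i)}(\xi^s)\rfloor)_{i<l}\big),\qquad D=2\log\tfrac1\sigma-H(I_\sigma|w)-H(I_\sigma|b).$$
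*Then*
$$H(Y_\sigma)\ge\Big(1+\frac{l(l+1)}2-\frac1{10}\Big)\log\frac1\sigma-C_rD-O(1).$$

*Proof.* Let $L$ be a large integer depending on $r$. Choose a dyadic $K$ with $K^L\le1/\sigma<(2K)^L$, and put $\eta=K^{-l}$.

Condition on the $\eta$-intervals containing $w^{(l)}(\xi)$ and $b^{(l)}(\xi)$. On average this increases $D$ by at most $4l\log K+O(1)$, which is acceptable for large $L$. We may therefore assume
$$w^{(l)}(\xi)=\alpha+O(\eta),\qquad b^{(l)}(\xi)=\alpha'+O(\eta),$$
with constants $\alpha,\alpha'$ satisfying $|\alpha-\alpha'|\approx1$.

Taylor's formula shows that $Y_{s'}$ determines $Y_s$ up to $O(1)$ choices when $s'\le s$. For $s\ge\sigma$, the pair $(b,I_s)$ also determines $Y_s$ up to $O(1)$ choices.

Let $s=K^{-j}$ with $l\le j\le L-l$, so that $s\le\eta$ and $\sigma/s\le\eta$. Condition on $Y_s$. Let $\pi$ be the polynomial of degree less than $l$ whose derivatives at $\xi^s$ are the rounded values recorded in $Y_s$. Let $p,q\in\mathbb R^l$ be the derivatives of order less than $l$, at $0$, of
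$$\tilde w=s^{-l}(w-\pi)(\xi^s+s\,\cdot),\qquad \tilde b=s^{-l}(b-\pi)(\xi^s+s\,\cdot).$$
On $[0,1]$ we have $\tilde w^{(l)}=\alpha+O(\eta)$ and $\tilde b^{(l)}=\alpha'+O(\eta)$. The lower derivatives of $\tilde w-\tilde b$ are $O(\eta)$ at $z=(\xi-\xi^s)/s$. Hence $q=p+\Gamma(z)+O(\eta)$, with $A=\alpha'-\alpha$.

Now $(Y_s,p)$ is determined by $(w,I_s)$, and $(Y_s,q)$ is determined by $(b,I_s)$ up to $O(1)$ choices. Lemma 2.1 therefore gives
$$H(p_\eta,z_\eta|Y_s)\ge(l+1)\log\tfrac1\eta-C_rD_j-O(1),$$
where $D_j=2\log\frac1\eta-H(I_{s\eta}|w,I_s)-H(I_{s\eta}|b,I_s)$.

If we also know $Y_{s/K}$, then $z$ lies in a known interval of length $1/K$. At its left endpoint, $\tilde w^{(i)}$ is known to within $K^{i-l}$ for $i<l$. These derivatives are a known affine function of $p$, with bounded inverse, up to an error $O(\eta)$. So $(p_\eta,z_\eta)$ has $O(\eta^{-l-1}K^{-1-l(l+1)/2})$ possible values. Consequently
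$$H(Y_{s/K}|Y_s)\ge\Big(1+\frac{l(l+1)}2\Big)\log K-C_rD_j-O(1).$$
By the chain rule $\sum_jD_j\le lD$. Sum over $j$ and take $L$ large. ∎

*Proof of Proposition 3.1.* Assume $m(S)>0$. Choose $(x,u,v)$ uniformly in $S$, together with a measurable choice of a pair $w,b$ as in the definition of $S$. The sections of $T_w$ at fixed $x$ have measure $O(\kappa^{n+1}\ell^{-n})$. Hence
$$\min\{\mathfrak h(x|w),\mathfrak h(x|b)\}\ge-D_0-O(1),\qquad D_0=\log\frac{\kappa^{n+1}\#\mathcal F}{m(S)} .$$
We must show that $D_0\ge c_0\log t-O(1)$.

Let $\Delta=w-b$. For $0\le l\le r$, let $a_l$ be the least dyadic number that is at least $\max\{1,|\nabla^l\Delta(x)|\}$. Choose a unit vector $e$ from a fixed finite set so that $|\partial_e^l\Delta(x)|\approx|\nabla^l\Delta(x)|$ for all $l\le r$. This is possible because a product of boundedly many normalized homogeneous polynomials of degree at most $r$ has size $\gtrsim1$ somewhere on a fixed fine net.

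These data have entropy $O(\log\log t)$. Condition on them and on the component of $x$ perpendicular to $e$. The remaining coordinate $\tau=x\cdot e$ lies in $[-2,2]$. For each conditional law put
$$D=2\log4-\mathfrak h(\tau|w)-\mathfrak h(\tau|b)\ge0 .$$
The average of $D$ is at most $2D_0+O(\log\log t)$. Since $H(w)\le\frac54\log t+O(1)$, it suffices to prove, for each conditional law, that
$$H(w)\ge\tfrac75\log t-C_rD-O(1). \tag{3.1}$$

Let $\rho(s)=\max_la_ls^l$. By (2.1) and the definition of $S$,
$$\rho(1)\gtrsim t^{1-\gamma},\qquad\rho(\ell)\lesssim t^\gamma . \tag{3.2}$$
Choose dyadic numbers $1=s_0>\dots>s_J\gtrsim\ell$, with $J\le r$, and exponents $l_j\ge1$ such that
$$\rho(s)\approx a_{l_j}s^{l_j}\ \text{ on }[s_{j+1},s_j],\qquad a_{l_j}>1,\qquad \rho(s_J)\approx\rho(\ell).$$
Let $I_s$ be the dyadic interval of length $s$ containing $\tau$, and let $x^s$ be the point of our line corresponding to its left endpoint. Define
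$$Q_s=\big(I_s,(\lfloor s^{|\alpha|}\partial^\alpha w(x^s)/\rho(s)\rfloor)_{|\alpha|\le r}\big),\qquad Z_j=(Q_{s_0},\dots,Q_{s_j}).$$
Since $\|\Delta\|\lesssim\rho(s)s^{-r}$, Taylor's formula gives $|\partial^\alpha\Delta(x^s)|\lesssim\rho(s)s^{-|\alpha|}$ for $|\alpha|\le r$. Thus $Z_j$ is determined by $(w,I_{s_j})$, and by $(b,I_{s_j})$ up to $O(1)$ choices.

Condition on $Z_j$. Write $s=s_j$ and $\sigma=s_{j+1}/s_j$, and fix a possible value $g_0$ of $w$. By (2.1), the functions
$$\xi\mapsto\frac{(w-g_0)(x^s+s\xi e)}{\rho(s)},\qquad \xi\mapsto\frac{(b-g_0)(x^s+s\xi e)}{\rho(s)}$$
are bounded in $C^{r+1}[0,1]$. At the point corresponding to $x$, the $i$th derivative of their difference is
$$O(a_is^i/\rho(s))=O(\sigma^{l_j-i}),$$
and it has size $\approx1$ when $i=l_j$.

So Lemma 3.2 applies. Its variable $Y_\sigma$ is determined by $Z_{j+1}$ up to $O(1)$ choices, and its quantity $D$ is on average at most our $D+O(1)$. With $L_j=\log(s_j/s_{j+1})$ we obtain
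$$H(Z_{j+1}|Z_j)\ge\Big(1+\frac{l_j(l_j+1)}2-\frac1{10}\Big)L_j-C_rD-O(1).$$
On the other hand $H(Z_J)\le H(w)+\sum_jL_j+O(1)$. As $l(l+1)/2\ge2l-1$, it follows that
$$H(w)\ge2\sum_jl_jL_j-\tfrac{11}{10}\sum_jL_j-C_rD-O(1).$$
By (3.2), $\sum l_jL_j\ge(1-2\gamma)\log t-O(1)$. Also $\sum L_j\le\frac12\log t+O(1)$. This proves (3.1). ∎

## 4. Correlations with a family of graphs

In this section $(y,z)\in\mathbb R^n\times\mathbb R$, and $\eta$ is the frequency variable dual to $z$.

**Proposition 4.1.** *Let $\lambda\ge4$ and $0<\beta<1$. Let $\mathcal F$ be a finite tame family of diameter $O(\lambda)$, with $O(t^{1+\gamma})$ members in any ball of radius $t\ge1$. Let $h\in L^2$ satisfy $\|h\|_\infty\lesssim1$ and have Fourier support in $\frac12\le|\eta|\le2$. Suppose that*
$$\Big|\int h(y,g(y))\,a_g(y)\,dy\Big|\ge\beta\qquad(g\in\mathcal F),$$
*where the $a_g$ are supported in $|y|\le1$ and are bounded in $C^{N_0}$. Then*
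$$\#\mathcal F\lesssim(\beta^{-1}\log\lambda)^{C}\|h\|_2^2 .$$

*Proof.* We use a wave packet transform as in [7], bent along a reference function $G$. Take $\phi\in C_0^\infty(|y|<1)$ with $\|\hat\phi\|_2=1$. Take $\psi$ with $\hat\psi\in C_0^\infty(\mathbb R\setminus0)$ and $|\hat\psi(\eta)|^2\le|\eta|^n$, with equality for $\frac12\le|\eta|\le2$. For a scale $t$ put
$$G_{x,u,v}(y)=G(y)+u-G(x)+(v-\nabla G(x))\cdot(y-x),$$
$$\Theta_{x,u,v}(y,z)=\ell^{-n}\phi\Big(\frac{y-x}\ell\Big)\psi\big(z-G_{x,u,v}(y)\big),\qquad Wf(x,u,v)=\langle f,\Theta_{x,u,v}\rangle .$$
After the shear $z\mapsto z+G(y)$, Plancherel's theorem shows that $W^*W$ is the multiplier $|\hat\psi(\eta)|^2|\eta|^{-n}$. So $W:L^2\to L^2(m)$ is a contraction and $W^*Wh=h$. Also $|Wh|\lesssim1$.

We need one kernel estimate. Let $\Theta(y,z)=c(y)\psi_1(z-\Gamma(y))$, where $\hat\psi_1\in C_0^\infty(\mathbb R\setminus0)$. Assume $|\partial^\alpha c|\lesssim\ell^{-|\alpha|}$ for $|\alpha|\le N_0$, and $|\partial^\alpha(\Gamma-G)|\lesssim t$ for $2\le|\alpha|\le N_0$. Then $W\Theta$ vanishes unless $x$ is within $\ell$ of the support of $c$, and
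$$|W\Theta(x,u,v)|\lesssim\big(1+|u-\Gamma(x)|+\ell|v-\nabla\Gamma(x)|\big)^{1-N_0}. \tag{4.1}$$
Indeed, at $y=x+\ell y_1$ the difference $\Gamma-G_{x,u,v}$ equals
$$\Gamma(x)-u+\ell(\nabla\Gamma(x)-v)\cdot y_1$$
plus a function bounded in $C^{N_0}(|y_1|\le1)$. If the constant term dominates, use the decay of $\psi$ and $\psi_1$. Otherwise integrate by parts in $y_1$. We choose $N_0\ge n+2+1/\gamma$.

*The energies.* Let $t_0$ be a dyadic number comparable to a large constant times $\beta^{-4/c_0}$. At the cost of a factor $O(t_0^2)$ in cardinality, we may assume that each dyadic cube of side $t_0$ in the jet space contains at most one member of $\mathcal F$.

Let $t_{j+1}$ be the largest dyadic number not exceeding $t_j^{1+\gamma}$. Stop at the first $J$ with $t_J\ge\lambda$, so that $J\lesssim\log\log\lambda+1$.

Write $\ell_j,\kappa_j,m_j$ for the quantities of §3 at scale $t_j$. Let $T_g^j$ be the part of the corresponding set $T_g$ on which $|x|\le1+2(\ell_0+\dots+\ell_j)$. This radius is at most $2$.

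The dyadic cubes of side $t_j$ partition $\mathcal F$ into classes $Q$. Choose $G_Q\in Q$, and let $W_Q$ be the transform with reference function $G_Q$ at scale $t_j$. Put
$$A_Q=\bigcup_{g\in Q}T^j_g,\qquad \mathcal E_j=\sum_Q\int_{A_Q}|W_Qh|^2\,dm_j .$$
There are $O(1)$ classes at scale $t_J$, so
$$\mathcal E_J\lesssim\|h\|_2^2. \tag{4.2}$$

At scale $t_0$ the classes are singletons $Q=\{g\}$. Apply (4.1) to $\Theta=\bar a_g(y)\psi_1(z-g(y))$, where $\hat\psi_1=1$ on $\frac12\le|\eta|\le2$. The part of $W_Q\Theta$ outside $T_g^0$ has $L^1(m_0)$ norm $O(t_0^{-1})$. Also $\|W_Q\Theta\|_2\lesssim1$ and $|\langle W_Qh,W_Q\Theta\rangle|\ge\beta$. Therefore
$$\beta^2\#\mathcal F\lesssim\mathcal E_0. \tag{4.3}$$

*Passing to the next scale.* Let $Q\subset Q'$ be classes at scales $t_j$ and $t_{j+1}$, and put $A_Q'=\bigcup_{g\in Q}T_g^{j+1}$. Let $g\in Q$ and $(x,u,v)\in T_g^j$. The function $\Gamma=(G_Q)_{x,u,v}$ satisfies
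$$|\Gamma-g|\lesssim\kappa_j,\qquad|\nabla\Gamma-\nabla g|\lesssim\kappa_j/\ell_j\qquad\text{on }|y-x|\le2\ell_j .$$
Moreover $\kappa_{j+1}/\kappa_j$ is large. Apply (4.1) at scale $t_{j+1}$ to the wave packet $\Theta_{x,u,v}$ of $W_Q$. It shows that the part of $W_{Q'}\Theta_{x,u,v}$ outside $A_Q'$ has $L^1(m_{j+1})$ norm $O(t_j^{-1})$.

Since $h=W_{Q'}^*W_{Q'}h$, it follows that on $A_Q$
$$W_Qh=W_QW_{Q'}^*\big[1_{A_Q'}W_{Q'}h\big]+O(t_j^{-1}).$$
Both transforms are contractions, so
$$\int_{A_Q}|W_Qh|^2\,dm_j\le2\int_{A'_Q}|W_{Q'}h|^2\,dm_{j+1}+O(t_j^{-2}\kappa_j^{n+1}\#Q). \tag{4.4}$$

Suppose a point lies in $A_Q'$ for more than $3^{d_*}$ classes $Q\subset Q'$. Then two of their cubes are not adjacent. The point thus lies in $T_w^{j+1}\cap T_b^{j+1}$ for some $w,b\in Q'$ with
$$\|w-b\|\ge t_j\ge t_{j+1}^{1-\gamma}.$$
By Proposition 3.1, such points form a set of measure $O(t_{j+1}^{-c_0}\kappa_{j+1}^{n+1}\#Q')$. There are at most $t_j^{d_*\gamma}$ classes in $Q'$, and $|W_{Q'}h|\lesssim1$. If $\gamma$ is small in terms of $r$ and $n$, summing (4.4) gives
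$$\mathcal E_j\le C\mathcal E_{j+1}+Ct_j^{-c_0/2}\#\mathcal F .$$
Together with (4.2) and (4.3), this yields
$$\beta^2\#\mathcal F\lesssim C^J\|h\|_2^2+\sum_jC^jt_j^{-c_0/2}\,\#\mathcal F\lesssim(\log\lambda)^C\|h\|_2^2+t_0^{-c_0/2}\#\mathcal F .$$
By the choice of $t_0$, the last term can be absorbed. ∎

## 5. Analytic hypersurfaces: preliminary reductions

We put Theorems 1.1 and 1.3 into a common form. Let $\mu_k$ be the image under $\delta_k$ of a measure $\nu_k$ given by
$$\int f\,d\nu_k=\int f(\tau_0+\tau,\varphi_k(\tau))\,a_k(\tau)\,d\tau .$$
Here $\tau_0$ is fixed and $a_k$ is supported in $|\tau|\le\frac12$. The index $k$ ranges over $\mathbb Z$ or over $k\le k_0$. For singular integrals we have $\int a_k=0$.

For $|y|\le\frac12$ let
$$g_y(x)=y_d+\varphi_k(x-y'),$$
multiplied by a fixed cutoff that equals $1$ for $|x|\le3$ and vanishes for $|x|\ge4$. We require the following, uniformly in $k$.

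* **(H1)** The $a_k$ and $\varphi_k$ are bounded in $C^\infty(|\tau|\le5)$, and $|\widehat{\nu_k}(\xi)|\lesssim|\xi|^{-c}$.
* **(H2)** The family $\{g_y\}$ is tame.
* **(H3)** Let $\rho\le1$, and let $B\subset\{|y|\le\frac12\}$ satisfy $\|g_y-g_{\tilde y}\|\le\rho$ for $y,\tilde y\in B$. For $j\ge1$, the $\rho$-neighborhood of
$$B+\bigcup_{i\ge j}\delta_{-i}(\operatorname{supp}\nu_{k-i})$$
has measure $O(\rho(\rho^{1/2}+2^{-cj}))$.

**Tameness.** Let $\varphi$ be analytic near $0$. The ring of analytic germs in $(a,\tilde a)$ is Noetherian; compare [18] for this use of analyticity. Hence, for some $r$, the germs $\partial^\alpha\varphi(a)-\partial^\alpha\varphi(\tilde a)$ with $1\le|\alpha|\le r$ generate the ideal of all such germs with $\alpha\ne0$. We may increase $r$ if necessary. In a neighborhood of $0$ we then have
$$|\partial^\alpha\varphi(a)-\partial^\alpha\varphi(\tilde a)|\lesssim\max_{1\le|\alpha'|\le r}|\partial^{\alpha'}\varphi(a)-\partial^{\alpha'}\varphi(\tilde a)|,\qquad r<|\alpha|\le N_0 .$$
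This inequality persists when $\varphi$ is replaced by a multiple of $\varphi(\varepsilon\,\cdot)$ with $\varepsilon$ small.

Thus, before the cutoff is applied, the vector $\mathbf j(x)$ of derivatives of $g_y-g_{\tilde y}$ of order at most $r$ satisfies $|\nabla\mathbf j|\lesssim|\mathbf j|$ for $|x|\le4$. Gronwall's inequality gives $|\mathbf j(x)|\approx|\mathbf j(0)|$, and (H2) follows for these rescalings.

**Reduction of Theorem 1.1.** A linear change of variables removes the linear part of $\varphi$. The case $\varphi=0$ is classical. Otherwise let $m\ge2$ be the order of vanishing of $\varphi$, take $r\ge m$, and put
$$\delta_k=\operatorname{diag}(2^k,\dots,2^k,2^{mk}),\qquad\varphi_k(\tau)=2^{-mk}\varphi(2^k\tau),\qquad\tau_0=0 .$$
A radial dyadic decomposition of $K$ expresses $T$ as $\sum_k\mu_k*f$. With $a_k$ a fixed nonnegative bump, $Mf\lesssim\sup_k\mu_k*|f|$.

As $k\to-\infty$, $\varphi_k$ converges to a nonzero homogeneous polynomial of degree $m$. Van der Corput's lemma gives (H1), and (H2) was just proved.

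For (H3), fix $\tilde y\in B$. The set $\delta_{-i}(\operatorname{supp}\nu_{k-i})$ lies on the graph of $\varphi_k$ over $|\tau|\le2^{-i}$. So the set in (H3) lies within $O(\rho)$ of the graph of $g_{\tilde y}$. It lies over the $O(\rho+2^{-j})$-neighborhood of the projection $B'$ of $B$ to $\mathbb R^n$.

Some derivative $\partial^\alpha\varphi_k$ of order $m-1$ has a first partial derivative bounded away from zero. The function $\partial^\alpha\varphi_k(-y')$ varies by at most $\rho$ on $B'$. Therefore the neighborhood of $B'$ has measure $O(\rho+2^{-j})$, which proves (H3).

**Reduction of Theorem 1.3.** Write $\mu$ as a finite sum of densities supported in small patches. If $\int d\mu=0$, connectedness allows each summand to have integral zero. After a linear change of variables and a fixed magnification, each patch has the form above, with $\varphi_k$ independent of $k$.

The surface is of finite type, so (H1) holds [17, Ch. VIII]. For a small patch we also have (H2).

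To check (H3), note that $y-\tilde y=(a,b)$ gives
$$g_y-g_{\tilde y}=b-\int_0^1a\cdot\nabla\varphi(\,\cdot-\tilde y'-sa)\,ds .$$
For large $r$, the linear map taking $(a,b)$ to the jet of $b-a\cdot\nabla\varphi$ has kernel $V$. The corresponding maps at nearby base points also vanish on $V$, and they are close to this one. So, for a sufficiently small patch,
$$\|g_y-g_{\tilde y}\|\gtrsim\operatorname{dist}(y-\tilde y,V).$$
Thus $B$ projects into a ball of radius $O(\rho)$ in $\mathbb R^d/V$.

The quotient has dimension at least $2$, and the patch projects into a smooth hypersurface in it. Since $\delta_1V=V$, the map $\delta_{-i}$ acts on the quotient, with norm $O(2^{-ci})$. The $O(\rho)$-neighborhood of the $i$th dilate of the projected patch therefore has measure $O(\rho(\rho+2^{-ci}))$. The dilates with $2^{-ci}\le\rho$ all lie in one ball of radius $O(\rho)$. Summing in $i$ proves (H3).

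## 6. Analytic hypersurfaces: the weak type estimate

We assume (H1)–(H3). Choose an even Schwartz function $\Psi$ on $\mathbb R$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For dyadic $\lambda$, let $\nu_k^{\le\lambda}$ be the convolution of $\nu_k$ with $\lambda\Psi(\lambda\,\cdot)$ in the last variable. Put $\nu_k^\lambda=\nu_k^{\le\lambda}-\nu_k^{\le\lambda/2}$. Their images under $\delta_k$ are denoted $\mu_k^{\le\lambda}$ and $\mu_k^\lambda$.

Tile $\mathbb R^d$ by cubes $q$ of diameter $\frac12$, with centers $y_q$. Fix $k$ and a dyadic $\rho\le1$. A *cluster of size $\rho$* is the set of those $y$ in one cube $q$ for which the jet of $g_{y-y_q}$ lies in a given dyadic cube of side $\rho$. Any two clusters are nested or disjoint.

**Lemma 6.1.** *Let $0<\tau<\frac12$, $\lambda\ge C/\tau$ and $\theta\le c(\tau/\log\lambda)^C$. Suppose that $b\in L^1$ satisfies*
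$$\int_B|b|\lesssim\theta\rho(\lambda\rho)^\gamma \tag{6.1}$$
*for all clusters $B$ of size $\rho\in[1/\lambda,1]$. Then $u=\nu_k^\lambda*b$ satisfies*
$$\int_{|u|>\tau}|u|\lesssim\tau\|b\|_1 .$$

*Proof.* Let $E=\{|u|>\tau\}$ and $I=\int_E|u|$, so that $|E|\le I/\tau$. Put $h=1_E\bar u/|u|$ and
$$U(y)=\int h(x)\nu_k^\lambda(x-y)\,dx,\qquad F=\{|U|>\tau\}.$$
Since $|U|\lesssim1$, we have $I\lesssim\tau\|b\|_1+\int_F|b|$.

Fix $q$. Choose a maximal subset $F'\subset F\cap q$ having at most $(\lambda\rho)^{1+\gamma}$ points in every cluster of size $\rho\in[1/\lambda,1]$. Every point of $F\cap q$ lies in a cluster that contains at least half its allowed number of points. Applying (6.1) to the maximal such clusters gives
$$\int_{F\cap q}|b|\lesssim\theta\lambda^{-1}\#F' .$$

Restricting $h$ to a fixed dilate $q^*$ of $q$ changes $U$ on $q$ by $O(1/\lambda)$. Convolve the restricted function in the last variable with the kernel defining $\nu_k^\lambda$, and stretch that variable by $\lambda$. After a translation, Proposition 4.1 applies to the family $\{\lambda g_{y-y_q}:y\in F'\}$ with $\beta=\tau/2$. It gives
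$$\#F'\lesssim(\tau^{-1}\log\lambda)^C\,\lambda\,|E\cap q^*| .$$
Summing in $q$, we obtain $\int_F|b|\lesssim\theta(\tau^{-1}\log\lambda)^CI/\tau$. This term can be absorbed. ∎

We now prove (1.1). We may take $\alpha=1$, $f$ bounded with compact support, and $k$ in a finite interval, provided the constants are uniform.

Apply the Calderón–Zygmund decomposition for the dilations $\delta_k$ [17, Ch. I]. It gives disjoint sets $Q$, each contained in a ball of radius $2^{k_Q}$ and of comparable measure, such that $|f|\lesssim1$ off $\bigcup Q$ and
$$\int_Q|f|\lesssim|Q|,\qquad\sum|Q|\lesssim\|f\|_1 .$$
Let $Q^*$ be a fixed large dilate of this ball. The set $\delta_{-k}Q$ has diameter $O(2^{-c(k-k_Q)})$ for $k\ge k_Q$.

**Proposition 6.2.** *Let $N$ be large. Let $b=\sum_Qb_Q$, where $b_Q$ is supported in $Q$, $\int b_Q=0$, $\|b_Q\|_1\lesssim|Q|$, and $|b|\lesssim e^N$. There is a set $X$ with $|X|\lesssim\|b\|_1$ such that, outside $X\cup\bigcup Q^*$,*
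$$\Big|\sum_k\mu_k*b\Big|\le F_1+F_2,\qquad\|F_1\|_1\lesssim\log N\,\|b\|_1,\qquad\|F_2\|_2^2\lesssim\|b\|_1 .$$
*The same holds for $\sup_k|\mu_k*b|$, without the assumption $\int a_k=0$.*

*Proof.* We choose parameters in the following order, with large constants $C_1,C_2,C_3$ and with $\rho_0,\lambda_0,\lambda_1$ rounded to dyadic numbers:
$$\lambda_1=e^{C_1N},\qquad\tau=N^{-3},\qquad\theta=N^{-C_2},\qquad\rho_0=(\theta/N)^2,\qquad\lambda_0=\rho_0^{-1}\theta^{-1/\gamma}.$$
Let $j_0\approx\log N$ be so large that $2^{-cj_0}\le\lambda_0^{-2}$, and let $j_1=C_3N$.

*High frequencies.* By (H1), the absolute values of the Fourier transforms of $\mu_k-\mu_k^{\le\lambda_1}$ have sum $O(\lambda_1^{-c})$. Since $\|b\|_2^2\lesssim e^N\|b\|_1$, these terms go into $F_2$. It remains to treat $\omega_k=\mu_k^{\le\lambda_1}$.

*Easy scales.* For $k\le k_Q$, the $L^1$ norms of $\omega_k*b_Q$ outside $Q^*$ have sum $O(\|b_Q\|_1)$. For $k>k_Q+j_1$, the cancellation of $b_Q$ gives
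$$\|\omega_k*b_Q\|_1\lesssim\lambda_12^{-c(k-k_Q)}\|b_Q\|_1,$$
which is summable. For $k_Q<k\le k_Q+j_0$ we use $\|\omega_k\|_1\lesssim1$. All these terms go into $F_1$.

Let $b^k$ be the sum of the $b_Q$ with $k_Q+j_0<k\le k_Q+j_1$. Then
$$\sum_k\|b^k\|_1\lesssim N\|b\|_1. \tag{6.2}$$

*The stopping time.* At scale $k$, call a cluster $B$ of size $\rho\in[1/\lambda_1,\rho_0]$ *heavy* if
$$\int_B|b^k(\delta_ky)|\,dy>\theta\rho .$$
For $y\in Q$, let $k(y)$ be the largest $k\in(k_Q+j_0,k_Q+j_1]$ such that $\delta_{-k}y$ lies in a heavy cluster at scale $k$. If there is none, put $k(y)=k_Q+j_0$.

For each maximal heavy cluster at scale $k$, take the set in (H3) with $j=j_0$ and apply $\delta_k$ to it. Let $X$ be the union of all these sets. By (H3) and (6.2),
$$|X|\lesssim\theta^{-1}\big(\rho_0^{1/2}+2^{-cj_0}\big)\sum_k\|b^k\|_1\lesssim\|b\|_1 .$$

Suppose $k(y)>k_Q+j_0$ and $i\ge j_0$. Then $y+\operatorname{supp}\mu_{k(y)-i}$ lies in $X$. In coordinates normalized at scale $k(y)$, so does its $1/\lambda_1$-neighborhood, while the mollification has width $O(2^{-ci}/\lambda_1)$. Hence $\omega_{k(y)-i}(\cdot-y)$ has mass $O(2^{-ci})$ outside $X$.

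For the $j_0$ scales with $k(y)-j_0<k\le k(y)$ we use the trivial $L^1$ bound. Thus all terms with $k\le k(y)$ go into $F_1$.

It remains to estimate $\omega_k*\tilde b^k$, where $\tilde b^k(y)=b^k(y)1_{k>k(y)}$. We split
$$\omega_k=\mu_k^{\le\lambda_0}+\sum_{\lambda_0<\lambda\le\lambda_1}\mu_k^\lambda .$$

*Middle frequencies.* We check (6.1) for $\tilde b^k\circ\delta_k$. If $\rho\le\rho_0$, it holds because this function vanishes on heavy clusters.

If $\rho>\rho_0$, the relevant sets $\delta_{-k}Q$ have diameter $O(\rho)$. Those meeting $B$ lie in a set of measure $O(\rho)$, because $y_d+\varphi_k(-y')$, in coordinates centered at $y_q$, varies by at most $\rho$ on $B$. The integral is therefore $O(\rho)$. Since $\theta(\lambda\rho)^\gamma\gtrsim1$, (6.1) follows.

For large $C_2$, Lemma 6.1 applies. Splitting at height $\tau$, we get
$$\mu_k^\lambda*\tilde b^k=u'_k+u''_k,\qquad\|u_k'\|_2^2+\|u_k''\|_1\lesssim\tau\|b^k\|_1 .$$
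Let $P_k$ be a smooth frequency cutoff equal to $1$ where $\lambda/C\le|\delta_k^*\xi|\le C\lambda$, and supported in a slightly larger annulus. Nonstationary phase gives $\|(I-P_k)\mu_k^\lambda\|_1\lesssim\lambda^{-1}$. The $P_k$ are bounded on $L^1$ and their multipliers have bounded overlap. So, by (6.2),
$$\Big\|\sum_kP_ku'_k\Big\|_2^2+\sum_k\|P_ku_k''\|_1\lesssim N\tau\|b\|_1 .$$
There are $O(N)$ values of $\lambda$, and $\tau=N^{-3}$. The sum over $\lambda$, including the errors from $I-P_k$, thus has the required form. For the supremum, use $\sup_k|u_k'|\le(\sum_k|u'_k|^2)^{1/2}$ instead.

*Low frequencies.* First consider the sum over $k$. Let $h\in L^2$. Let $S^*h$ be the maximal truncation of the adjoint of $\sum_k\mu_k^{\le\lambda_0}$, and let $M_0$ be the Hardy–Littlewood operator for our dilations. By §2C, $S^*$ is bounded on $L^2$, uniformly in $\lambda_0$.

The gradient of $\nu_k^{\le\lambda_0}$ is bounded by $\lambda_0^2$ times a rapidly decreasing function. For $y\in Q$, only scales $k>k_Q+j_0$ occur. Hence replacing $y$ by any other point $y_1\in Q$ changes the truncated adjoint sum by $O(M_0h(y_1))$. Therefore
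$$\Big|\Big\langle\sum_k\mu_k^{\le\lambda_0}*\tilde b^k,h\Big\rangle\Big|\lesssim\sum_Q\|b_Q\|_1\inf_Q(S^*h+M_0h)\lesssim\|b\|_1^{1/2}\|h\|_2 .$$

For the supremum, majorize $|\nu_k^{\le\lambda_0}|$ by a constant times
$$\chi(x'-\tau_0)\,\lambda_0\big(1+\lambda_0|x_d-\varphi_k(x'-\tau_0)|\big)^{-4},$$
with a slightly wider bump $\chi$. This majorant varies by a bounded factor at distances $O(1/\lambda_0)$, up to widening $\chi$ again. We may thus replace $|\tilde b^k|$ by
$$G=\sum_Q|Q|^{-1}\|b_Q\|_11_Q .$$
Since $\|G\|_2^2\lesssim\|b\|_1$, §2C applies. In both cases these terms go into $F_2$. ∎

*Proof of Theorems 1.1 and 1.3.* Let $N_i=2^{2^i}$, for $i$ larger than a fixed constant. Put
$$f_i=f\,1_{\{e^{N_{i-1}}<|f|\le e^{N_i}\}},\qquad b_i=\sum_Q\Big(f_i-\frac1{|Q|}\int_Qf_i\Big)1_Q .$$
The function $f-\sum b_i$ is $O(1)$ and has $L^1$ norm $O(\|f\|_1)$. It is handled by the $L^2$ estimates of §2C.

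Apply Proposition 6.2 to each $b_i$. Let $\Lambda=\sum_i2^i\|f_i\|_1$, which is bounded by the right side of (1.1). The exceptional sets have total measure $O(\|f\|_1)$. The functions $F_1$ have total $L^1$ norm $O(\Lambda)$. The sum of the functions $F_2$ has $L^2$ norm at most
$$C\sum_i\|f_i\|_1^{1/2}\lesssim\Lambda^{1/2}.$$
Chebyshev's inequality completes the proof. ∎

*Remark 6.3.* Under (H1) alone, we can estimate all the scales $k_Q<k\le k_Q+j_1$ in $L^1$. This gives Proposition 6.2 with $N$ in place of $\log N$. Taking $N_i=2^i$ then gives weak type $L\log L$. This applies to the operators in Theorems 1.2 and 1.4.

## 7. Counterexamples

Let $d\ge3$ and $q=2^{d-2}$, and write $x=(x'',x_n,x_d)$. Let $U\subset\mathbb R^{d-2}$ be a unit cube and $I$ a unit interval. Let $\varphi_k$ be functions on $U$ with Lipschitz constant at most $\Lambda$, where $\Lambda\ge2$. Define
$$A_kf(x)=\int_U\int_If\big(x''-2^ku,\ x_n-2^ks,\ x_d-2^kq^k(\varphi_k(u)+s)\big)\,ds\,du .$$

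**Lemma 7.1.** *For large $N$ there are a number $H\ge N^2$ and a random set $D\subset\mathbb R^d$ such that $\log H\lesssim N+\log\Lambda$ and, for every $x$,*
$$\mathbb P(x\in D)=\frac1H,\qquad\mathbb P\Big(\max_{2\le k\le N}A_k1_D(x)\ge\frac NH\Big)\ge c .$$

*Proof.* Let $\varepsilon=q^{-N}/N$ and $\eta=c\varepsilon q^{-N}/\Lambda$, with $c$ small. Let $\mathcal L=q^{-N}\mathbb Z\times\mathbb Z$. Choose independent uniform points $\zeta\in[0,1]^{d-2}$ and $z_m\in\mathbb R^2/\mathcal L$, for $m\in\mathbb Z^{d-2}$. Put
$$D=\bigcup_m\big(m+\zeta+[0,\eta]^{d-2}\big)\times\big(z_m+\mathcal L+[0,\eta]\times[0,\varepsilon]\big).$$
Then $\mathbb P(x\in D)=\eta^{d-1}\varepsilon q^N=1/H$, where $H=N\eta^{1-d}$.

Fix $x$ and $\zeta$. For each $k$, there are $\approx q^k$ values of $m$ for which the cube
$$U_{k,m}=\{u:x''-2^ku\in m+\zeta+[0,\eta]^{d-2}\}$$
lies in $U$. It has measure $\eta^{d-2}q^{-k}$, and $2^kq^k\varphi_k$ varies on it by at most $\varepsilon/10$. Pick a point $u_{k,m}$ in it.

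The linear form $\pi_k(x_n,x_d)=x_d-q^kx_n$ is constant along the lines of the $s$-integration. It maps $\mathcal L$ onto $q^{k-N}\mathbb Z$, and its kernel in $\mathcal L$ is generated by $(q^{-k},1)$. Let $E_{k,m}$ be the event
$$\pi_k(x_n,x_d)-2^kq^k\varphi_k(u_{k,m})-\pi_k(z_m)\in\big[\tfrac25\varepsilon,\tfrac35\varepsilon\big]+q^{k-N}\mathbb Z .$$
It has probability $q^{-k}/(5N)$.

Suppose that $E_{k,m}$ occurs and $u\in U_{k,m}$. Since $q^k\eta\le\varepsilon/10$, the corresponding line crosses one of the rectangles completely in each period. These crossings occupy a proportion $\eta q^k$ of $I$, which covers an integer number of periods. Consequently
$$A_k1_D(x)\ge\eta^{d-2}q^{-k}\cdot\eta q^k=N/H .$$

Events with different $m$ are independent. For fixed $m$, write $z_m=(q^{-N}\alpha,\beta)$ with $(\alpha,\beta)$ uniform in $\mathbb T^2$. Then $E_{k,m}$ depends only on $q^{N-k}\beta-\alpha$ modulo $1$. Any two of these integer forms are linearly independent, so their values are independent.

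The events $E_{k,m}$ are thus pairwise independent, and their probabilities have sum $\approx1$. The second moment inequality shows that at least one occurs with probability $\gtrsim1$. ∎

*Proof of Theorems 1.2 and 1.4.* Let $N_i$ be a rapidly increasing sequence of integers, to be fixed below.

For Theorem 1.4, choose a point at which the density of $\mu$ is positive. Take $v\in V\setminus\{0\}$ and a vector $e_d$ transversal to $\Sigma$ at that point. Put $e_n=v-e_d$, and complete these to a basis with tangent vectors. Locally $\Sigma$ is then given by $x_d=\varphi(x'')+x_n$. After shrinking the basis, $\mu\gtrsim du\,ds$ on a set of parameters $U\times I$.

Take $\delta_k=\operatorname{diag}(2^k,\dots,2^k,2^kq^k)$. Then $\mu_k*f\gtrsim A_kf$ for $f\ge0$. Let $D_i$ be the image under $\delta_{-2N_i}$ of the set in Lemma 7.1, with $N=N_i$.

For Theorem 1.2, take $\chi\in C_0^\infty((\frac72,6)^n)$ equal to $1$ on $[4,5]^n$. With $R_{i,k}=2^{k-2N_i}$, put
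$$\psi(t)=\sum_i2^{-iN_i}\sum_{k=2}^{N_i}R_{i,k}^{\,d-2}\,t_n\,\chi(t/R_{i,k}).$$
The terms have disjoint supports. Since $R_{i,k}\ge2^{-2N_i}$, the function $\psi$ is smooth and vanishes to infinite order at $0$.

For fixed $i$, use the coordinates
$$\big(2^{2N_i}x',\ 2^{(2d-2+i)N_i}x_d\big).$$
In these coordinates, averaging over $t\in R_{i,k}[4,5]^n$ is an operator $A_k$ as above, with $\log\Lambda\lesssim iN_i$. On nonnegative functions it is dominated by a constant times $\mathcal A_R$, for some $R\approx R_{i,k}$. Let $D_i$ be the set from Lemma 7.1 in these coordinates.

In both cases take the $D_i$ independent, and put
$$f_i=t_i1_{D_i},\qquad t_i=iH_i/N_i .$$
For each $x$, with probability at least $c$, one of the relevant averages of $f_i$ at $x$ is $\gtrsim i$. Its scale tends to zero as $i\to\infty$.

Since $\log H_i\lesssim iN_i$, we have
$$\mathbb E f_i(x)=\frac i{N_i},\qquad\mathbb E\,\Phi(f_i(x))=\frac{\Phi(t_i)}{H_i}\lesssim i^2\,\frac{\Phi(t_i)}{t_i\log t_i}.$$
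Choose $N_i$ so large that both expectations are at most $2^{-i}$.

Let $f=\sup_if_i$ on the ball of radius $2$, and $f=0$ elsewhere. Almost surely $f\in L^1$ and $\int\Phi(f)<\infty$. By the Borel–Cantelli lemma, for each $x$ in the unit ball the averages of $f$ at $x$ almost surely have upper limit $\infty$. Fubini's theorem gives a realization for which this holds at almost every such $x$. ∎

Corollary 1.5 follows from Theorems 1.3 and 1.4.
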